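\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\La{\Lambda}
\def\p{\partial}
\def\ep{\varepsilon}
\def\K{{\bf K}}
\def\Aut{{\rm Aut}}
\def\f{\noindent}

\begin{document}

\title{Finite triple transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph is {\em triple transitive} if any two triples of vertices with the same pairwise distances are equivalent under an automorphism. The finite examples of diameter at most $2$ were found by Cameron and Macpherson in 1985. In this paper, we classify those of larger diameter. The main step uses no group theory: a triply regular graph of diameter at least $3$ which contains a triangle is a Taylor graph or a halved cube, or has one of the intersection arrays in two explicit families of diameter $4$. It follows that the finite triple transitive graphs of diameter at least $6$ are the cycles, cubes, halved cubes and folded cubes of odd dimension with such a diameter. We also extend Cameron's classification of 1980 from $6$-tuples of vertices to $4$-tuples and $5$-tuples.
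\end{abstract}

\maketitle

\section{Introduction}

A connected graph is a metric space, and one may ask that its partial isometries extend to automorphisms. In 1980, Cameron \cite{Cam80} proved that very few finite graphs satisfy this condition, even when it is imposed only on sets of at most six vertices. They are the regular complete multipartite graphs, the cycles, the graphs $\K_{n,n}-n\K_2$, the grid $\K_3\square\K_3$, the icosahedron and the Johnson graph $J(6,3)$, and in these graphs all partial isometries extend. We call this {\em Cameron's list}. We shall study two weaker conditions, one on the automorphisms and one purely combinatorial.

\begin{definition}
Let $\G$ be a finite connected graph with distance function $\p$, and let $\G_i(x)=\{y\mid \p(x,y)=i\}$.
\begin{itemize}
\item[(1)] $\G$ is {\em $t$-point homogeneous} if every isometry between two sets of at most $t$ vertices extends to an automorphism. For $t=3$, we say that $\G$ is {\em triple transitive}.
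\item[(2)] $\G$ is {\em triply regular} if, for all vertices $x,y,z$, the number $|\G_h(x)\cap\G_i(y)\cap\G_j(z)|$ depends only on $h,i,j$ and the {\em type} $(\p(x,y),\p(x,z),\p(y,z))$ of the triple.
\end{itemize}
\end{definition}

Triple transitive graphs are triply regular, and triply regular graphs are distance-regular. The $2$-point homogeneous graphs are the distance-transitive graphs. The study of triple transitive graphs goes back to Meredith \cite{Mer} and Cameron \cite{Cam77}, who considered the triangle-free case. The intersection arrays that can occur in that case were later found by Nomura \cite{Nom95,Nom96}, in his work on spin models. In diameter at most $2$, triple transitive graphs are the connected $3$-homogeneous graphs, and they were classified by Cameron and Macpherson \cite{CM}; see \cite{LiZou} for recent work on this case from the viewpoint of Terwilliger algebras.

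To our knowledge, the case of diameter at least $3$ and girth $3$ has remained open. The closest results concern the larger class of $1$-homogeneous graphs in the sense of Nomura \cite{Nom94}. Juri\v{s}i\'c and Koolen \cite{JK00,JK03} developed their local theory and classified them for certain kinds of $\mu$-graphs, and there is a partial classification in diameter at least $5$ in \cite{KAGL}. In this paper, we settle this case and so complete the classification of the finite triple transitive graphs.

Our starting point is the method of Li and Zhou \cite{LZ} for $3$-connected homogeneous graphs, a class which contains the triple transitive graphs. They read a condition on three vertices as a condition on the neighbourhood of one vertex. The local action is then $2$-transitive, imprimitive of rank $3$ or primitive of rank $3$ \cite[Proposition~1.2 and Theorem~1.3]{LZ}, and normal quotients and the list of $2$-transitive groups can be brought to bear. The same three cases arise for triply regular graphs, whose local graphs are edgeless, unions of cliques, or connected and strongly regular. Our first result removes the middle case. We write $d$ for the diameter, $k$ for the valency and $a_i,b_i,c_i$ for the intersection numbers.

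\begin{theorem}\label{th:local}
Let $\G$ be a triply regular graph of diameter $d\geq3$. Then either $a_i=0$ for all $i<d$, or the local graphs of $\G$ are connected and strongly regular.
\end{theorem}

The next theorem is the main step. It is the counterpart of Nomura's theorem for graphs with triangles, and it does not depend on the classification of finite simple groups. The graphs named below are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{th:regular}
Let $\G$ be a triply regular graph of diameter $d\geq3$ which contains a triangle. Then one of the following holds.
\begin{itemize}
\item[{\rm(i)}] $\G$ is a Taylor graph.
\item[{\rm(ii)}] $\G$ is a halved cube.
\item[{\rm(iii)}] $\G$ is an antipodal double cover with intersection array $\{k,b_1,c_2,1;1,c_2,b_1,k\}$, where
\[k=q(pq+p+q),\qquad b_1=(q^2-1)(p+1),\qquad c_2=q(p+q)/2\]
for some integer $q\geq3$ and some $p\in\{q-2,\ q^3-2q\}$.
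\end{itemize}
\end{theorem}

\f{\bf Remark 1}\ The arrays in (iii) belong to the family known as ${\rm AT4}(p,q,2)$. Those with $p=q-2$ were studied, in connection with $2$-homogeneity, by Juri\v{s}i\'c \cite{Jur}.\medskip

The graphs in (i) and (iii) have a central automorphism of order $2$. The corresponding normal quotient is complete or has diameter $2$, so known classifications apply to it. This leads to our main result.

\begin{theorem}\label{th:main}
A finite connected graph of diameter at least $3$ is triple transitive if and only if it is one of the following:
\begin{itemize}
\item[{\rm(1)}] a cycle of length at least $6$, or $\K_{n,n}-n\K_2$ with $n\geq4$;
\item[{\rm(2)}] the $n$-cube with $n\geq4$, the halved $n$-cube with $n\geq7$, or the folded $n$-cube with $n\geq7$ odd;
\item[{\rm(3)}] the Hadamard graph of the Sylvester matrix of order $2^m$ with $m\geq3$, or of the Hadamard matrix of order $12$;
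\item[{\rm(4)}] the bipartite double of the Higman--Sims graph;
\item[{\rm(5)}] the Taylor extension of $\La$, where $\La$ or its complement is a Paley graph, the McLaughlin graph, or the collinearity graph of one of the polar spaces $W(2m-1,2)$ with $m\geq2$ and $Q^{\pm}(2m-1,2)$ with $m\geq3$.
\end{itemize}
\end{theorem}

As a consequence, the $t$-point homogeneous graphs are now known for every $t\geq3$.

\begin{cor}\label{cor:four}
Exactly six finite connected $4$-point homogeneous graphs are not in Cameron's list. They are the Schl\"afli graph and its complement, the Taylor extensions of the McLaughlin graph and of its complement, and the Taylor extensions of the Schl\"afli graph and of its complement. Of these, only the last two are $5$-point homogeneous.
\end{cor}

The following question about triply regular graphs is not answered here.\medskip

\f{\bf Problem}\ Decide whether any graph satisfies part (iii) of Theorem~\ref{th:regular}.\medskip

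The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Theorem~\ref{th:local} is proved in Section~\ref{sec:local}. In Section~\ref{sec:identities}, we derive some identities for locally connected graphs, and in Section~\ref{sec:regular} we solve them to prove Theorem~\ref{th:regular}. Section~\ref{sec:antipodal} deals with antipodal double covers, and Section~\ref{sec:examples} verifies the examples. The proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:four} are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{BCN}. We write $\G(x)=\G_1(x)$, and call the subgraph induced on $\G(x)$ a {\em local graph}. For vertices $x,y$ at distance $i$ in a distance-regular graph, the sets
\[C(x,y)=\G(x)\cap\G_{i-1}(y),\quad A(x,y)=\G(x)\cap\G_{i}(y),\quad B(x,y)=\G(x)\cap\G_{i+1}(y)\]
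have sizes $c_i,a_i,b_i$, respectively. No edge joins $C(x,y)$ to $B(x,y)$. If $i=2$, the subgraph induced on $C(x,y)$ is called a {\em $\mu$-graph}. Throughout, $a=a_1$ and $c=c_2$.

Let $\La$ be a connected strongly regular graph with parameters $(k,a,\lambda,\mu)$. Its eigenvalues $\varphi,\psi$ other than $a$ satisfy
\begin{equation}\label{eq:srg}
\varphi+\psi=\lambda-\mu,\quad \varphi\psi=\mu-a,\quad k\mu=(a-\varphi)(a-\psi),\quad (k-a-1)\mu=a(a-1-\lambda),
\end{equation}
and they are integers unless $\lambda-\mu=-1$.

The vertices of the {\em $n$-cube} are the subsets of $\{1,\dots,n\}$, two being adjacent if their symmetric difference has size $1$. The {\em halved $n$-cube} consists of the subsets of even size, two being adjacent if their symmetric difference has size $2$. The {\em folded $n$-cube} and, for even $n$, the {\em folded halved $n$-cube} are obtained by identifying each set with its complement. The {\em bipartite double} of $\Sigma$ has vertices $(v,i)$ with $v\in V\Sigma$ and $i\in\{0,1\}$, where $(v,0)$ is adjacent to $(v',1)$ if $v$ is adjacent to $v'$.

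The {\em Hadamard graph} of a Hadamard matrix $H$ of order $n\geq4$ has two vertices $r^{\pm}$ for each row $r$ and two vertices $l^\pm$ for each column $l$, with $r^\alpha$ adjacent to $l^\beta$ if $H_{rl}=\alpha\beta$. These are exactly the graphs with array $\{n,n-1,n/2,1;1,n/2,n-1,n\}$ \cite[Section~1.8]{BCN}. A {\em Sylvester matrix} is the character table of an elementary abelian $2$-group. Up to equivalence, there is one Hadamard matrix of each of the orders $4$, $8$ and $12$.

A {\em Taylor graph} is a distance-regular graph with array $\{k,c,1;1,c,k\}$. If $a>0$, then its local graph $\La$ is strongly regular with $a=2\mu$, and $\G$ is the {\em Taylor extension} of $\La$. This graph consists of two copies $\La,\La'$ of $\La$ and two vertices $\infty,\infty'$. Here $\infty$ is joined to all of $\La$, $\infty'$ is joined to all of $\La'$, and $x$ is joined to $y'$ when $x,y$ are distinct and non-adjacent in $\La$ \cite[Section~1.5]{BCN}.

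A graph is {\em $t$-homogeneous} if every isomorphism between induced subgraphs on at most $t$ vertices extends to an automorphism. In diameter at most $2$, this is the same as being $t$-point homogeneous. The next result is due to Cameron and Macpherson \cite{CM} and, for the last sentence, Buczak \cite{Buc}; see also \cite[Sections~1 and~2.4]{DFPZ}.

\begin{prop}\label{prop:CM}
A finite graph is $3$-homogeneous if and only if it or its complement is a disjoint union of complete graphs of equal size or appears in Table~$\ref{tab}$. The $4$-homogeneous graphs in the table are the pentagon, $\K_3\square\K_3$ and the point graph of $Q_5^-(2)$; the last is the complement of the Schl\"afli graph and is not $5$-homogeneous.
\end{prop}

\begin{table}[ht]
\caption{Primitive $3$-homogeneous graphs, up to complements}\label{tab}
\begin{tabular}{lll}
\hline
graph & valency & other eigenvalues\\ \hline
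$\K_n\square\K_n$, $n\geq3$ & $2(n-1)$ & $n-2,\ -2$\\
$VO^{\pm}_{2m}(2)$, $m\geq3$ & $(2^m\mp1)(2^{m-1}\pm1)$ & $2^{m-1}-1,\ -2^{m-1}-1$\\
point graph of $Q_5^-(n)$ & $n(n^2+1)$ & $n-1,\ -n^2-1$\\
pentagon & $2$ & $(-1\pm\sqrt5)/2$\\
folded $5$-cube & $5$ & $1,\ -3$\\
Higman--Sims graph & $22$ & $2,\ -8$\\
McLaughlin graph & $112$ & $2,\ -28$\\ \hline
\end{tabular}
\end{table}

Triply regular graphs are $1$-homogeneous and $2$-homogeneous in Nomura's sense. So the next two propositions are special cases of the results cited. In the first, we also use that cubes and folded cubes of odd dimension are determined by their arrays \cite[Section~9.2]{BCN}.

\begin{prop}[Nomura \cite{Nom95,Nom96}]\label{prop:Nom}
Let $\G$ be triply regular with $d\geq3$ and $a_i=0$ for all $i<d$. Then $\G$ is a cycle, a cube, a folded cube of odd dimension, $\K_{n,n}-n\K_2$ or a Hadamard graph, or $\G$ has intersection array
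\begin{equation}\label{eq:five}
\{k,k-1,k-c,c,1;\ 1,c,k-c,k-1,k\}
\end{equation}
with $k=m(m^2+3m+1)$ and $c=m(m+1)$ for some integer $m\geq1$.
\end{prop}

\begin{prop}[Juri\v{s}i\'c and Koolen \cite{JK03}]\label{prop:JK}
Let $\G$ be triply regular with $d\geq3$. If its $\mu$-graphs have order $6$ and valency $4$, then $\G$ is a halved cube or a folded halved cube.
\end{prop}

We also need the classification of $2$-transitive two-graphs, in the following form.

\begin{prop}[Taylor \cite{Tay}]\label{prop:Tay}
Let $\G$ be a Taylor graph with $a>0$ and local graph $\La$, and let $G$ be the group induced by $\Aut(\G)$ on the antipodal pairs. If $G$ is $2$-transitive, then one of the following holds.
\begin{itemize}
\item[{\rm(1)}] $\La$ is as in Theorem~$\ref{th:main}(5)$.
\item[{\rm(2)}] $k=n^3$, and the socle of $G$ is ${\rm PSU}(3,n)$ with $n\geq5$ odd, or ${}^2G_2(n)$ with $n\geq27$.
\item[{\rm(3)}] $k=175$, $G=HS$, and $\La$ or its complement has valency $102$.
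\end{itemize}
The Taylor extensions of the graphs in {\rm(1)} are vertex-transitive.
\end{prop}

\section{Proof of Theorem~\ref{th:local}}\label{sec:local}

Let $\G$ be triply regular with $d\geq3$. A local graph is regular and not complete, and by triple regularity any two of its non-adjacent vertices have the same number $\mu$ of common neighbours in it. If $\mu>0$, then it is connected and strongly regular. Otherwise it is a disjoint union of cliques. So the theorem follows from the two lemmas below.

\begin{lemma}
If $a=0$, then $a_i=0$ for all $i<d$.
\end{lemma}

\begin{proof}
Suppose that $a_i\neq0$ with $2\leq i<d$, and fix a vertex $x$. Let $M_-$ and $M_+$ be the $\G(x)\times\G_i(x)$ matrices whose columns indexed by $y$ are the characteristic vectors of $C(x,y)$ and $B(x,y)$, respectively. The triples $(x,y,y')$ and $(x,y',y)$ have the same type for $y,y'\in\G_i(x)$, so $M_-^{\top}M_+$ is symmetric. Distinct vertices of $\G(x)$ are at distance $2$, so $M_-M_\pm^{\top}$ is a combination of $I$ and the all-one matrix $J$.

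Put $E=I-J/k$ and $N_\pm=EM_\pm$. Then $N_-^\top N_+=M_-^\top M_+-(c_ib_i/k)J$ is symmetric, and $N_-N_\pm^\top=\alpha_\pm E$ for some scalars $\alpha_\pm$. We have $\alpha_->0$ since $N_-\neq0$. Hence
\[\alpha_-N_+=N_-N_-^\top N_+=N_-N_+^\top N_-=\alpha_+N_-.\]
However, the column $y$ of $N_-$ is constant on $A(x,y)\cup B(x,y)$, and that of $N_+$ is not. This is a contradiction.
\end{proof}

\begin{lemma}
If $a>0$, then $\mu>0$.
\end{lemma}

\begin{proof}
Suppose that the local graph is $r\K_h$ with $r,h\geq2$. Call the maximal cliques of $\G$ {\em lines}. Each edge is on one line, each vertex is on $r$ lines, and lines have size $h+1$.

We claim that a line with two vertices in $\G_i(y)$ has exactly one vertex in $\G_{i-1}(y)$. This is clear for $i=1$. Suppose that it holds for $i-1$, and take a line meeting both $\G_{i-1}(y)$ and $\G_i(y)$. It misses $\G_{i-2}(y)$, so it has one vertex in $\G_{i-1}(y)$ and $h\geq2$ vertices in $\G_i(y)$. Thus the claim holds for one triple of type $(1,i,i)$, and hence for all of them.

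So if $\p(x,y)=i\geq1$, then $c_i$ of the lines through $x$ have one vertex in $C(x,y)$ and $h-1$ in $A(x,y)$, while the others have $h$ vertices in $B(x,y)$. In particular, $c<r$, $c_3\leq r$ and $c_d=r$.

Assume first that $c=1$. For $z\in\G_{d-1}(y)$, take $x\in A(z,y)$ and $x'\in B(z,y)$. For $z\in\G_d(y)$, take $x\in C(z,y)$ and $x'\in A(z,y)$ on different lines through $z$. In both cases $(x,x',y)$ has type $(2,d-1,d)$, and $z$ is the only common neighbour of $x$ and $x'$. As $\p(z,y)$ differs in the two cases, this contradicts triple regularity.

Assume now that $c\geq2$, so that $r\geq3$. Let $\gamma$ be the number of common neighbours of a triple of type $(2,2,2)$. Since $r\geq3$, we have $\gamma\geq1$. Let $\p(x,y)=2$ and $C=C(x,y)$, which is a coclique.

Fix $z'\in A(x,y)$, and count the paths $(z',v,z)$ with $v\in\G_2(x)$ and $z\in C$. There are $c-1$ of them for each of the $c-1$ vertices $z$ not adjacent to $z'$, and none for the remaining vertex $z$. On the other hand, $z'$ has $c-1$ neighbours in $\G_2(x)\cap\G(y)$, each with one neighbour in $C$, and $(c-1)(h-1)$ neighbours in $\G_2(x)\cap\G_2(y)$, each with $\gamma$ neighbours in $C$. Hence $\gamma(h-1)=c-2$. In particular, $c\geq3$ and $\gamma\leq c-2$.

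Next fix $z\in C$, and count the paths $(z,v,z')$ with $v\neq x,y$ and $z'\in C\setminus\{z\}$. Here $v\in\G_2(x)\cap\G_2(y)$, and we get $(r-2)h(\gamma-1)=(c-1)(c-2)$. So $\gamma\geq2$.

Finally let $\p(x,y)=3$, fix $z\in C(x,y)$, and count the paths $(z,v,z')$ with $v\in\G(y)$ and $z'\in C(x,y)\setminus\{z\}$. This gives $c(c-1)=\gamma(c_3-1)\leq\gamma(r-1)$. As $h(\gamma-1)\geq\gamma$, we obtain
\[(c-1)(c-2)\geq\gamma(r-2)\geq c(c-1)-(c-2)>(c-1)(c-2),\]
a contradiction.
\end{proof}

\section{A few identities for locally connected graphs}\label{sec:identities}

In this section and the next, we work under the following assumption.\medskip

\f{\bf Assumption I.}\ $\G$ is triply regular with $d\geq3$, and each local graph $\La$ is connected and strongly regular with parameters $(k,a,\lambda,\mu)$.\medskip

Fix a vertex $y$. For $0\leq i<d$, let $\delta_i$ be the number of common neighbours in $\G_i(y)$ of two adjacent vertices, one in $\G_i(y)$ and one in $\G_{i+1}(y)$. Thus $\delta_0=0$ and $\delta_1=\mu$. If $a_i\neq0$, let $\eta_i$ and $\beta_i$ be the numbers of common neighbours in $\G_{i-1}(y)$ and in $\G_{i+1}(y)$ of two adjacent vertices of $\G_i(y)$. For $\p(x,y)=i\geq1$, the non-empty sets among $C(x,y)$, $A(x,y)$, $B(x,y)$ form an equitable partition of the local graph at $x$. The quotient matrix is
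\[\begin{pmatrix}\delta_{i-1}&a-\delta_{i-1}&0\\ \eta_i&a-\eta_i-\beta_i&\beta_i\\ 0&\delta_i&a-\delta_i\end{pmatrix},\]
with the rows and columns of empty sets deleted. These partitions, and the relations in the first lemma, come from \cite{JK00}; we include a proof.

Since $\La$ is connected, $\delta_{i-1}=a$ holds if and only if $c_i=k$, that is, if and only if $i=d$ and $a_d=0$. In all other cases $a_i$ and $\eta_i$ are positive, and we put
\[D_i=c_i/\eta_i.\]
Note that $D_1=1$.

\begin{lemma}\label{lem:cab}
{\rm(1)} If $a_i\neq0$, then $a_i=D_i(a-\delta_{i-1})$.

{\rm(2)} If $1\leq i<d$, then $\delta_i=\mu D_i$ and $\mu b_i=\beta_i(a-\delta_{i-1})$.

{\rm(3)} If $a_d\neq0$, then $\delta_{d-1}-\eta_d$ and $a-\mu D_d$ are the two eigenvalues of $\La$ other than $a$.
\end{lemma}

\begin{proof}
Counting the edges between $C(x,y)$ and $A(x,y)$ gives (1). Counting the paths of length $2$ in $\La$ from a vertex of $B(x,y)$ to $C(x,y)$ gives $\delta_i\eta_i=c_i\mu$. Together with $b_i\delta_i=a_i\beta_i$, this proves (2). For $i=d$, the quotient matrix has eigenvalues $a$ and $\varphi=\delta_{d-1}-\eta_d$. By (1), $k=c_d+a_d=D_d(a-\varphi)$, and (3) follows from \eqref{eq:srg}.
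\end{proof}

We now introduce the parameters in which the equations are simplest. Write $\eta=\eta_2$, $\beta=\beta_2$, and
\begin{equation}\label{eq:param}
\begin{gathered}
\xi=a/\mu-2,\qquad u=D_2-1,\qquad j=\xi+1-u,\qquad \ell=a-1-\lambda,\\
e=c-\eta=\eta u,\qquad \rho=\mu+1-\eta,\qquad g=c-1-\mu=e-\rho .
\end{gathered}
\end{equation}
Then $a-\mu=\mu(\xi+1)$, $\delta_2=\mu(1+u)$, $a_2=(a-\mu)(1+u)$ and $a-\delta_2=\mu j$. Also $\mu u=e+u(\rho-1)$. The numbers $e,g,j,u$ are non-negative. Two distinct vertices of $\G(x)$ have $\ell$ common neighbours in $\G_2(x)$ if they are adjacent, and $g$ if they are not.

\begin{lemma}\label{lem:basic}
We have $\xi\geq0$, $u>0$ and
\[\ell=e+\xi\rho>0,\qquad b_1=(\xi+2)\ell,\qquad \beta=u+j\rho,\qquad b_2=(\xi+1)\beta.\]
If $\p(x,y)=2$, then $A(x,y)$ induces a graph of valency $\lambda-\mu+\mu u$.
\end{lemma}

\begin{proof}
If $\p(x,y)=3$, then a vertex of $C(x,y)$ has $a_2$ neighbours in $\G_2(y)$, and $\delta_2$ of them lie in $C(x,y)$. So $a_2\geq\delta_2$, which means that $\xi\geq0$. The formulae for $b_1$ and $b_2$ come from \eqref{eq:srg} and Lemma~\ref{lem:cab}(2), and $\ell>0$ since $b_1>0$.

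Let $\p(x,y)=2$. Count the paths of length $2$ in $\La$ from a vertex of $C(x,y)$ to the other vertices of $C(x,y)$. We get $\mu\lambda+g\mu=\mu(\mu-1)+(a-\mu)(\eta-1)$, which rearranges to $\ell=e+\xi\rho$. Now count the paths of length $2$ in $\La$ from a vertex of $A(x,y)$ to $C(x,y)$. We get $\eta\lambda+e\mu=\eta\mu+(a-\eta-\beta)\eta$. Thus $a-\eta-\beta=\lambda-\mu+\mu u$, and $\beta=\ell+\rho-\mu u=u+j\rho$.

Finally, if $u=0$, then $e=0$ and $\ell=-\xi g\leq0$, which is false.
\end{proof}

The next lemma gives two equations in the four unknowns $\xi,u,e,\rho$. Put
\[L=b_1-1-(a-\mu),\qquad M=\ell+\mu\xi u>0,\qquad S=ug+\xi\rho.\]

\begin{lemma}\label{lem:two}
We have
\begin{equation}\label{eq:first}
(\xi+1)gM=\eta u^2L.
\end{equation}
If $\xi>0$, then $g>0$ and
\begin{equation}\label{eq:second}
(1+u)gM=S(g+\mu u^2)+g\beta u^2.
\end{equation}
\end{lemma}

\begin{proof}
For a triple of type $(2,2,2)$, let $\gamma_h$ be the number of common neighbours of two of its vertices which are at distance $h$ from the third. Then $\gamma_1+\gamma_2+\gamma_3=c$. (Such triples exist, as the second count below shows.)

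Let $\p(x,y)=3$ and fix $z\in C(x,y)$. Then $C(x,y)$ contains $\delta_2$ neighbours of $z$ and $g'=c_3-1-\delta_2$ vertices $z'$ at distance $2$ from $z$. For each of the latter, $(z,z',y)$ has type $(2,2,2)$. Counting the paths $(z,v,z')$ with $v\in\G(y)$ and $z'$ of the latter kind gives
\[\gamma_1g'=cg.\]
Let $N=\G(y)\cap\G_2(x)\cap\G_2(z)$. A vertex of $N$ has $c$ neighbours in $C(x,y)$, of which $\eta$ are adjacent to $z$ and $e$ are at distance $2$ from $z$. Counting the edges of these two kinds gives $|N|\eta=\delta_2e$ and $|N|e=g'\gamma_2$. Hence
\[\gamma_2g'=\delta_2eu=c\mu u^2>0.\]
Comparing the two equations, we find that
\begin{equation}\label{eq:gamma}
\gamma_2g=\gamma_1\mu u^2,\qquad \gamma_2>0.
\end{equation}

Now let $\p(x,y)=2$, and write $C,A,B$ for $C(x,y),A(x,y),B(x,y)$. A vertex of $\G_2(x)\cap\G(y)$ has $\eta,e,0$ neighbours in $C,A,B$, respectively. A vertex of $\G_2(x)\cap\G_2(y)$ has $\gamma_1,\gamma_2,\gamma_3$ neighbours in these sets. We count paths of length $2$ whose middle vertex lies in $\G_2(x)$.

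A vertex of $A$ has $e$ neighbours in $\G_2(x)\cap\G(y)$, and $a_2-1-(\lambda-\mu+\mu u)=M$ neighbours in $\G_2(x)\cap\G_2(y)$. Counting the paths from it to $C$ gives $\eta\ell+eg=e\eta+M\gamma_1$.

The neighbours in $\G_2(x)$ of a vertex of $C$ are $y$, together with $a-\mu$ vertices of $\G(y)$ and $L$ vertices of $\G_2(y)$. Counting the paths from it to $A$ gives $(a-\mu)(\ell+ug)=(a-\mu)e+L\gamma_2$. Counting those to $B$ gives $b_2g=L\gamma_3$. Since $\ell+ug-e=S$, these three counts read
\begin{equation}\label{eq:counts}
\gamma_1M=\eta S,\qquad \gamma_2L=\mu(\xi+1)S,\qquad \gamma_3L=(\xi+1)\beta g.
\end{equation}

Suppose that $g=0$. Then $\gamma_1=0$ by \eqref{eq:gamma}, so $S=0$ and $L=0$. Thus \eqref{eq:first} holds. Moreover, $\xi\rho=0$ and $\rho=e>0$, so $\xi=0$.

Suppose that $g>0$. Then $\gamma_1>0$. The first two equations of \eqref{eq:counts} give $\eta\gamma_2L=\mu(\xi+1)\gamma_1M$, and \eqref{eq:gamma} turns this into \eqref{eq:first}. Hence $L>0$ and
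\[\gamma_1=\eta S/M,\qquad \gamma_2=\gamma_1\mu u^2/g,\qquad \gamma_3=\beta\eta u^2/M.\]
These numbers add up to $c=\eta(1+u)$, which is \eqref{eq:second}.
\end{proof}

The last lemma of this section shows that $\xi$ and $u$ determine all the $D_i$.

\begin{lemma}\label{lem:rec}
Let $3\leq i\leq d$ with $a_i\neq0$. Then $D_i\neq1$, $D_{i-2}\neq\xi+1$ and
\begin{equation}\label{eq:rec}
\frac{D_{i-1}}{D_i-1}+\frac{\xi+2-D_{i-1}}{\xi+1-D_{i-2}}=\frac{1+u}{u}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\p(x,y)=i$, and fix $z'\in A(x,y)$. Let $N=\G_2(x)\cap\G_2(z')\cap\G_{i-2}(y)$. A vertex of $N$ has $c$ neighbours in $C(x,y)$, and $\eta$ of them are adjacent to $z'$. Each of the $\eta_i$ neighbours of $z'$ in $C(x,y)$ has $c_{i-1}$ neighbours in $N$. So $|N|\eta=\eta_ic_{i-1}$, and there are $|N|e=\eta_ic_{i-1}u>0$ edges from $N$ to the other $c_i-\eta_i$ vertices of $C(x,y)$. In particular, $D_i>1$.

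Let $z$ be one of these other vertices, so that $(z',z,y)$ has type $(2,i,i-1)$. Let $\nu$ be the number of common neighbours of $z'$ and $z$ in $\G_{i-1}(y)$, and let $\nu^*$ be the number of neighbours of $z$ in $\G_2(z')\cap\G_{i-2}(y)$. Both numbers depend only on the type. Counting the edges between these two sets gives $\nu\eta_{i-1}=\nu^*\eta$. The previous paragraph gives $(c_i-\eta_i)\nu^*=\eta_ic_{i-1}u$. Therefore
\begin{equation}\label{eq:nu}
\nu(D_i-1)=eD_{i-1}.
\end{equation}

Next let $R=\G_2(x)\cap\G_{i-1}(y)$. Each vertex of $R$ has $\nu$ neighbours in $C(x,y)$ and $c-\nu$ in $A(x,y)$. Counting edges and using Lemma~\ref{lem:cab}, we get
\begin{align*}
|R|\nu&=c_i(a_{i-1}-\delta_{i-1})=c_i\mu D_{i-1}(\xi+1-D_{i-2}),\\
|R|(c-\nu)&=a_i(c_i-\eta_i)=c_i\mu(\xi+2-D_{i-1})(D_i-1).
\end{align*}
Since $|R|\nu>0$, we have $D_{i-2}\neq\xi+1$. Dividing and using \eqref{eq:nu}, we see that the second fraction in \eqref{eq:rec} equals $(c-\nu)/e$. The first equals $\nu/e$, and $c/e=(1+u)/u$.
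\end{proof}

\section{Proof of Theorem~\ref{th:regular}}\label{sec:regular}

We keep Assumption~I and the notation \eqref{eq:param}. The plan is to solve \eqref{eq:first} and \eqref{eq:second} in terms of two parameters. The recurrence \eqref{eq:rec} must stop at the diameter, and this will force both parameters to be integers.

Substituting for $g$, $\eta u$ and $\mu u$, we have
\begin{align*}
M&=(\xi+1)e+\xi(1+u)\rho-u\xi, & S&=ue+(\xi-u)\rho,\\
uL&=(u(\xi+2)-\xi-1)e+u(\xi^2+\xi-1)\rho+u\xi, & g+\mu u^2&=(1+u)e+(u^2-1)\rho-u^2.
\end{align*}

\begin{lemma}\label{lem:taylor}
If $\xi=0$, then $\G$ is a Taylor graph.
\end{lemma}

\begin{proof}
Here \eqref{eq:first} becomes $(u-1)(2e-\rho)e=0$. As $2e-\rho=e+g>0$, we get $u=1$ and $j=0$. So $\delta_2=a$, whence $c_3=k$ and $d=3$. By Lemma~\ref{lem:basic}, $b_1=2e=c$ and $b_2=1$.
\end{proof}

\f{\bf Assumption II.}\ In addition to Assumption~I, $\xi>0$.\medskip

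After expansion, \eqref{eq:first} and \eqref{eq:second} become
\begin{align}
je\big((\xi+2)e-\rho\big)-(1+u)\xi(\xi+1)\rho^2&=u\xi\big((\xi+2)e-(\xi+1)\rho\big),\label{eq:c1}\\
je\big((1+u)e-\rho\big)-u\big(j+(1+u)\xi\big)\rho^2&=u\xi\big((1+u)e-(1+2u)\rho\big).\label{eq:c2}
\end{align}
Subtracting $\xi+2$ times \eqref{eq:c2} from $1+u$ times \eqref{eq:c1} gives
\begin{equation}\label{eq:c3}
\rho\big(j^2e-j(\xi-2u)\rho-u\xi(u\xi+3u+1)\big)=0.
\end{equation}
If $j=0$, then $\rho=0$ by \eqref{eq:c3}, and then \eqref{eq:c2} fails. So $j>0$, and we may put
\[W=u\xi/j>0.\]
Since $j=\xi+1-u$, we have
\begin{equation}\label{eq:W}
j(W-u)=u(u-1).
\end{equation}
Dividing \eqref{eq:c2} and \eqref{eq:c3} by $j$, we obtain
\begin{gather}
(1+u)e(e-W)-\rho\big(e-(1+2u)W\big)-\big(u+(1+u)W\big)\rho^2=0,\label{eq:conic}\\
\rho=0\qquad\hbox{or}\qquad je-(\xi-2u)\rho=W(u\xi+3u+1).\label{eq:line}
\end{gather}

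\begin{lemma}\label{lem:halved}
If $u=1$, then $\G$ is a halved cube.
\end{lemma}

\begin{proof}
Here $W=1$, $j=\xi$ and $e=\eta$. Equation \eqref{eq:conic} reads $(2e-3\rho)(e+\rho-1)=0$, and $e+\rho-1=\mu\neq0$. So $2e=3\rho$ and $\rho\neq0$. Now \eqref{eq:line} gives $\rho(\xi+4)=2(\xi+4)$. Thus $\rho=2$, $\eta=3$, $\mu=4$ and $c=6$. By Proposition~\ref{prop:JK}, it remains to exclude the folded halved $2m$-cube, where $m\geq6$ since $d\geq3$.

Let $x=\emptyset$ and let $x'$ be a $4$-set. Their common neighbours are the six $2$-subsets of $x'$. Let $y$ be a set of size $2i$, where $2i\in\{m-2,m-1\}$. If $|y\cap x'|=2$, then $(x,x',y)$ has type $(2,i,i)$, and one common neighbour of $x,x'$ is at distance $i-1$ from $y$. Now let $|y\cap x'|$ be $0$ if $m$ is even and $1$ if $m$ is odd. The type is again $(2,i,i)$, but there is no such common neighbour. So this graph is not triply regular.
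\end{proof}

\begin{lemma}\label{lem:ws}
Suppose that $u\neq1$. Then $W=w^2$ for an integer $w\geq2$. Put $s=w/u$, $\ep=ws-1$ and $\Theta=ws+w^2+w-1$. Then $\ep>0$, $0<s<w$ and
\begin{equation}\label{eq:xi}
\xi+1=\frac{w^2-1}{\ep},\qquad j=\frac{w-s}{s\ep}.
\end{equation}
The eigenvalues of $\La$ other than $a$ are $-(w+1)$ and $\mu(w-1)/\ep$. Moreover, one of the following holds:
\begin{itemize}
\item[{\rm(A)}] $\rho=0$, $e=w^2$ and $\mu=\ep$;
\item[{\rm(B)}] $\rho=\dfrac{w^2(w+s+2)}{s+1}$, $e=\dfrac{w^2(w+1)(w+s+1)}{s+1}$ and $\mu=(w+1)\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:W}, we have $W\neq u$, $j=u(u-1)/(W-u)$ and $\xi=(u-1)W/(W-u)$. These give \eqref{eq:xi} for either square root $w$ of $W$.

Suppose that $\rho=0$. Then $e=W$ by \eqref{eq:conic}. So $\mu=\eta-1=W/u-1$, $\ell=W$ and $a-\mu=\mu(\xi+1)=W-1$. Hence $\lambda-\mu=-2$, and the eigenvalues $-1\pm\sqrt W$ of $\La$ are integers. So (A) holds with $w=\sqrt W$.

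Suppose that $\rho\neq0$. Define the rational number $\kappa$ by $\rho=(1+u)W+u(u-1)\kappa$. Then \eqref{eq:line} gives
\[e=(2u+1)W+\big(2u^2-(1+u)W\big)\kappa,\]
and with these values the left side of \eqref{eq:conic} factorises as
\[(1+u)\,\big(u(3u+1)-(1+u)^2W\big)\,\big((W+u\kappa)^2-W\kappa^2\big).\]
The middle factor equals $(u-W)(u\xi+3u+1)$, which is not zero. So the last factor vanishes. Hence $\kappa\neq0$, and the rational number $w=-(W+u\kappa)/\kappa$ satisfies $w^2=W$ and $\kappa=-W/(w+u)$. Putting $u=w/s$ gives the values of $\rho$ and $e$ in (B), and then $\mu=e/u+\rho-1=(w+1)\Theta$. It follows that
\[\ell=e+\xi\rho=w+w\Theta(\xi+1),\qquad\hbox{so}\qquad (w+1)\ell=w(w+1)+w(a-\mu).\]
Since $\lambda-\mu=(a-\mu)-1-\ell$, this says that $-(w+1)$ is a root of $X^2-(\lambda-\mu)X-(a-\mu)$. So it is an eigenvalue of $\La$, and $w$ is a non-zero integer. As $ws=W/u>0$, the case $w\leq-1$ would give $\mu\leq0$. So $w\geq1$.

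In both cases, $\xi>0$ and \eqref{eq:xi} give $w\geq2$, $\ep>0$ and $s<w$. The remaining eigenvalue is $(a-\mu)/(w+1)=\mu(w-1)/\ep$.
\end{proof}

Let $u\neq1$, and put $\tau=w+s$. Then $\xi+2=(w\tau-2)/\ep$ and $(1+u)/u=\tau/w$. Let $(U_i)$ and $(V_i)$ be the solutions of
\begin{equation}\label{eq:cheb}
Z_{i+1}=\tau Z_i-Z_{i-1}
\end{equation}
with $U_0=0$, $U_1=1$ and $V_0=w$, $V_1=1$. Put $Y_i=(w\tau-2)V_i-\ep U_i$, which also satisfies \eqref{eq:cheb}. Then
\[V_2=s,\quad V_3=\tau s-1,\qquad Y_1=w^2-1,\quad Y_2=w-s,\quad Y_3=1-s^2.\]
For $i\geq1$ we have $U_i-V_i=wU_{i-1}$ and $Y_i-\ep V_i=wY_{i+1}$, since these identities hold for $i=1,2$.

\begin{lemma}\label{lem:closed}
If $a_i\neq0$, then $V_i\neq0$, $D_i=U_i/V_i$ and $a-\mu D_i=\mu Y_i/(\ep V_i)$.
\end{lemma}

\begin{proof}
The last formula follows from the one before it. The lemma is clear for $i=1,2$, so let $i\geq3$. By induction,
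\[\xi+2-D_{i-1}=\frac{Y_{i-1}}{\ep V_{i-1}},\qquad \xi+1-D_{i-2}=\frac{wY_{i-1}}{\ep V_{i-2}}.\]
So \eqref{eq:rec} gives
\[\frac{D_{i-1}}{D_i-1}=\frac{\tau}{w}-\frac{V_{i-2}}{wV_{i-1}}=\frac{V_i}{wV_{i-1}}.\]
Thus $V_i\neq0$ and $D_i=1+wU_{i-1}/V_i=U_i/V_i$.
\end{proof}

\f{\bf Proof of Theorem~\ref{th:regular}:}\ By Theorem~\ref{th:local}, Assumption~I holds. By Lemmas~\ref{lem:taylor} and~\ref{lem:halved}, we may suppose that $\xi>0$ and $u\neq1$. We shall reach part (iii) in three steps.\medskip

\f{\bf Step 1.}\ $s$ is an integer.\medskip

If $a_d=0$, then $\delta_{d-1}=a$, so $Y_{d-1}=0$; here $d\geq4$ because $j>0$. If $a_d\neq0$, then $a-\mu D_d$ is $\mu(w-1)/\ep$ or $-(w+1)$, by Lemmas~\ref{lem:cab}(3) and~\ref{lem:ws}. By Lemma~\ref{lem:closed}, in every case a term $F_i$ with $i\geq3$ vanishes in one of the following four solutions of \eqref{eq:cheb}. In the first line $i=d-1$, and in the others $i=d$.
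\[
\begin{array}{llll}
\hline
\hbox{case} & F_i & F_2 & F_3\\ \hline
a_d=0 & Y_i & w-s & 1-s^2\\
a-\mu D_d=\mu(w-1)/\ep & (Y_i-(w-1)V_i)/w & 1-s & 1-(w-1)s-s^2\\
a-\mu D_d=-(w+1),\ {\rm(A)} & (Y_i+(w+1)V_i)/w & 1+s & s^2+(w+1)s-1\\
a-\mu D_d=-(w+1),\ {\rm(B)} & (\Theta Y_i+\ep V_i)/w & w^2+w-1-s & w+1-s-s^2\\ \hline
\end{array}
\]
Keep the integer $w$ fixed. The last two columns and \eqref{eq:cheb} express each $F_i$ with $i\geq2$ as a polynomial in $s$ of degree $i-1$, with integer coefficients and leading coefficient $\pm1$. So the rational number $s$ is an integer, and $1\leq s<w$.\medskip

\f{\bf Step 2.}\ $d\neq3$.\medskip

Suppose that $d=3$. Then $F_3=0$ in one of the last three lines. As $w\geq2$ and $s\geq1$, it must be the last. So (B) holds, $w=s^2+s-1$ and $s\geq2$. Now $\tau+1=s(s+2)$, $\tau+2=(s+1)^2$ and $\ep=(s+1)^2(s-1)$. Lemmas~\ref{lem:basic} and~\ref{lem:ws} then give
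\begin{gather*}
\xi=\frac{w}{s+1},\qquad j=\frac1{s(s+1)},\qquad \mu=s(s+1)\Theta,\qquad \rho=w^2(s+1),\qquad e=w^2s^2(s+2),\\
\ell=w^2(s+1)\tau,\qquad \beta=w(s+1),\qquad b_2=ws(s+2),\qquad c=ws^2(s+2)\tau.
\end{gather*}
By Lemma~\ref{lem:cab}(3),
\[\eta_3=\delta_2-\mu(w-1)/\ep=\Theta\big((s+1)\tau-\xi-1\big)=\Theta w(\xi+2),\]
and by Lemma~\ref{lem:cab}(1), $a_3/c_3=\mu j/\eta_3=1/(w(\xi+2))$. The number of vertices at distance $3$ from both ends of an edge is therefore
\[\frac{|\G_3(x)|\,a_3}{k}=\frac{b_1b_2}{c}\cdot\frac{a_3}{c_3}=\frac{\ell\, b_2}{c\,w}=\frac{w(s+1)}{s}.\]
This is not an integer, because $w(s+1)\equiv-1\pmod s$ and $s\geq2$.\medskip

\f{\bf Step 3.}\ Part (iii) holds.\medskip

As $d\geq4$, we have
\[0\leq a-\delta_3=\frac{\mu(1-s^2)}{\ep(\tau s-1)}.\]
So $s=1$ and $\delta_3=a$, whence $d=4$ and $c_4=k$. Put $q=w+1\geq3$ and $p=\mu$. Then $\xi=u=q-1$, $j=1$ and $a=p(q+1)$. We have $p=q-2$ in case (A) and $p=q^3-2q$ in case (B), and in both cases $\eta=(p+q)/2$. Hence $\beta=u+\rho=\eta$ and $b_2=c=q(p+q)/2$. Also $\ell=(q-1)(p+1)$, so $b_1$ and $k=1+a+b_1$ are as stated.

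By Lemma~\ref{lem:cab}, $a_3=a$ and $b_3=\beta_3$. Let $\p(x,y)=3$. Then $B(x,y)$ is a coclique, and counting the paths of length $2$ in $\La$ from one of its vertices to the others gives $a(\beta_3-1)=\mu(b_3-1)$. As $a\neq\mu$, we get $b_3=1$ and $c_3=k-1-a=b_1$. Thus $|\G_4(x)|=1$, and $\G$ is as in (iii).\hfill$\Box$

\section{Triple transitive antipodal double covers}\label{sec:antipodal}

In this section, $\G$ is a distance-regular graph in which each vertex $x$ has a unique vertex $x'$ at distance $d$. Then $\p(x',y)=d-\p(x,y)$ for all $y$, and the map $\iota\colon x\mapsto x'$ is a central involution of $\Aut(\G)$. If we replace corresponding entries of two isometric tuples by their images under $\iota$, the tuples remain isometric, and it makes no difference to whether they are equivalent under $\Aut(\G)$.

\begin{lemma}\label{lem:AT4}
No graph in Theorem~$\ref{th:regular}${\rm(iii)} is triple transitive.
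\end{lemma}

\begin{proof}
Suppose that $\G$ is such a graph and is triple transitive. Let $\Sigma$ be its normal quotient by $\langle\iota\rangle$. Then $\Sigma$ is strongly regular of valency $k$, with $a$ common neighbours for adjacent vertices and $2c$ for non-adjacent ones. Since $a-2c=p-q^2$ and $k-2c=pq^2$, its other eigenvalues are $p$ and $-q^2$.

Three distinct vertices of $\Sigma$ can be lifted to $\G$ so that adjacent pairs are at distance $1$ and non-adjacent pairs are at distance $2$. (For a triangle, lift a path of length $2$; its ends are at distance $1$ or $3$, and hence $1$.) So $\Sigma$ is $3$-homogeneous. As $p>0$ and $q\geq3$, it or its complement is in Table~\ref{tab}. Recall that complementation replaces an eigenvalue $\varphi$ by $-1-\varphi$.

For $VO^\pm_{2m}(2)$ and its complement, the two eigenvalues have sum $-2$ or $0$. But $p-q^2$ is either less than $-2$ or positive. Among the other graphs, the least eigenvalue can be $-q^2$ only for the complements of $\K_n\square\K_n$ and of the point graph of $Q_5^-(n)$. In the first case $p=1$, so $q=3$ and $n=10$, and the valency is $81$ whereas $k=21$. In the second case $n=q^2$ and $p=q^4$. Both are impossible.
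\end{proof}

\begin{lemma}\label{lem:ext}
Let $\G$ be a vertex-transitive Taylor graph with $a>0$ and local graph $\La$, and let $t\geq3$. Then $\G$ is $t$-point homogeneous if and only if $\La$ is $(t-1)$-homogeneous.
\end{lemma}

\begin{proof}
Distances between vertices of $\G(x)$ are determined by adjacency, so the condition is necessary. Conversely, using $\iota$ and vertex-transitivity, we need only consider tuples with first entry $x$ and all entries in $\{x\}\cup\G(x)$. Every automorphism of $\La$ extends to its Taylor extension, and the result follows.
\end{proof}

\begin{lemma}\label{lem:taylorTT}
A triple transitive Taylor graph with $a>0$ is as in Theorem~$\ref{th:main}(5)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:Tay} applies. Since the local action has rank $3$, a two-point stabiliser in $G$ has orbits of lengths $a$ and $k-1-a$. In case (3) this is impossible, because $17$ does not divide $|HS|$. In case (2), write $n$ as the $f$-th power of a prime. A two-point stabiliser has order at most $2f(n^2-1)$, and this is less than $(n^3-1)/2$ for odd $n\geq5$. So case (1) holds.
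\end{proof}

\begin{lemma}\label{lem:had}
If the Hadamard graph of $H$ is triple transitive, then $H$ is equivalent to a Sylvester matrix or has order $12$.
\end{lemma}

\begin{proof}
Let $H$ have order $n$. We may assume that $n\geq16$, and that the first row and column of $H$ consist of ones. Let $G^+$ be the subgroup of $\Aut(\G)$ preserving the two parts of $\G$, and let $G=G^+/\langle\iota\rangle$. Then $G$ is $3$-transitive on the rows and on the columns, and the stabiliser of a column is $2$-transitive on the rows.

Suppose that the kernel $K$ of $G$ on the rows is non-trivial. Its elements are given by sign changes of the rows, and a sign change which fixes a column up to sign is $\pm I$. So $K$ is semiregular on the columns. Being normal in a $2$-transitive group, it is regular. It follows that the columns of $H$ form a group under entrywise multiplication, and $H$ is a Sylvester matrix.

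Suppose that $K=1$. As $\G$ is vertex-transitive, $G$ is faithful on the columns too. We use the list of $2$-transitive groups \cite[Section~5]{Cam81}, noting that $4$ divides $n$. Either $G$ has socle $A_n$, $M_{24}$ or ${\rm PSL}(2,n-1)$, or $n=2^m$ and $G$ is affine with point stabiliser ${\rm GL}(m,2)$ or (for $m=4$) $A_7$. In the first case, the socle has just one class of subgroups of index $n$, so the stabiliser of a column fixes a row. In the second case, the stabiliser of a column has no $2$-transitive action of degree $2^m$, since $m\geq4$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{lem:five}
A triple transitive graph with array \eqref{eq:five} is the $5$-cube or the bipartite double of the Higman--Sims graph.
\end{lemma}

\begin{proof}
The graph $\G$ is bipartite, and $\iota$ interchanges its two parts. Let $\Sigma$ be the graph on one part in which vertices at distance $4$ are joined. As $\p(x,y)=4$ if and only if $\p(x,y')=1$, the graph $\G$ is the bipartite double of $\Sigma$. So $\Sigma$ is connected and non-bipartite, and it has no triangle since $\p(x,x')=5$. Distinct non-adjacent vertices of $\Sigma$ are at distance $2$ in $\G$, so $\Sigma$ is $3$-homogeneous. Its valency is $k\geq5$. By Proposition~\ref{prop:CM}, $\Sigma$ is the folded $5$-cube or the Higman--Sims graph. The bipartite double of the former is the $5$-cube.
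\end{proof}

\section{Examples of triple transitive graphs}\label{sec:examples}

The graphs in part (1) of Theorem~\ref{th:main} are in Cameron's list. Here we show that the other graphs in the theorem are triple transitive, and that those in parts (2)--(4) are not $4$-point homogeneous.

\begin{exam}\label{ex:cube} (Cubes)\
In the $n$-cube or the halved $n$-cube, a translation takes any triple to one of the form $(\emptyset,x,y)$. Its type determines $|x|$, $|y|$ and $|x\cap y|$, and hence its orbit under $S_n$. The same argument works in the folded $n$-cube with $n$ odd. There each vertex is represented by a unique set of even size, and the distance between two such sets determines the size of their symmetric difference.

The quadruples $(\emptyset,\{1,2\},\{1,3\},\{2,3\})$ and $(\emptyset,\{1,2\},\{1,3\},\{1,4\})$ are isometric in each graph of Theorem~\ref{th:main}(2). Only the second has a common neighbour, so these graphs are not $4$-point homogeneous.
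\end{exam}

\begin{exam}\label{ex:had} (Hadamard graphs)\
Let $H$ be a Sylvester matrix or have order $12$, and let $n$ be its order. Then $H$ is equivalent to its transpose, its Hadamard graph is vertex-transitive, and the local action is $3$-transitive. Indeed, the local action contains ${\rm AGL}(m,2)$ if $n=2^m$, and it is $M_{11}$ on $12$ points if $n=12$ \cite{Hall}.

Three vertices which are pairwise at distance $2$ have $n/4>0$ common neighbours. So all such triples are equivalent. Using $\iota$, every other triple reduces to one of type $(1,1,2)$ or to one with a repeated vertex, and these are dealt with by the local action. So the graph is triple transitive.

Take three distinct rows. Their entrywise product is orthogonal to each of them, so it has inner product $\Pi\neq0$ with some fourth row $r$. The three positive vertices of these rows have $(n\pm\Pi)/8$ common neighbours with $r^{\pm}$. So the graph is not $4$-point homogeneous.
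\end{exam}

\begin{exam}\label{ex:HS} (The double of the Higman--Sims graph)\
Let $\Sigma$ be the Higman--Sims graph. In its bipartite double, the distance between $(v,i)$ and $(v',i')$ is $0,4,2$ if $i=i'$, and $5,1,3$ if $i\neq i'$, according as $v,v'$ are equal, adjacent or non-adjacent. So the distance determines both $i+i'$ modulo $2$ and the relation between $v$ and $v'$. Hence the double is $t$-point homogeneous exactly when $\Sigma$ is $t$-homogeneous. By Proposition~\ref{prop:CM}, this holds for $t=3$ and fails for $t=4$.
\end{exam}

\begin{exam}\label{ex:taylor} (Taylor extensions)\
Each graph $\La$ in Theorem~\ref{th:main}(5) is a rank $3$ graph, and so is $2$-homogeneous. For the polar spaces, this follows from Witt's theorem. By Proposition~\ref{prop:Tay} and Lemma~\ref{lem:ext}, the Taylor extension of $\La$ is triple transitive.
\end{exam}

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:four}}\label{sec:proof}

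\f{\bf Proof of Theorem~\ref{th:main}:}\ The listed graphs are triple transitive by Section~\ref{sec:examples}. Conversely, let $\G$ be triple transitive with $d\geq3$.

If $a=0$, then Theorem~\ref{th:local} and Proposition~\ref{prop:Nom} apply. By Lemmas~\ref{lem:had} and~\ref{lem:five}, $\G$ is in one of parts (1)--(4). Here we use that the $3$-cube is $\K_{4,4}-4\K_2$, and that the Hadamard graph of a matrix of order $4$ is the $4$-cube.

If $a>0$, then $\G$ is a Taylor graph or a halved $n$-cube with $n\geq6$, by Theorem~\ref{th:regular} and Lemma~\ref{lem:AT4}. The halved $6$-cube is a Taylor graph. So $\G$ is in part (2) or, by Lemma~\ref{lem:taylorTT}, in part (5).\hfill$\Box$\medskip

\f{\bf Proof of Corollary~\ref{cor:four}:}\ In diameter at most $2$, the result follows from Proposition~\ref{prop:CM}. Let $\G$ be $4$-point homogeneous with $d\geq3$, and not in Cameron's list. By Theorem~\ref{th:main} and Examples~\ref{ex:cube}--\ref{ex:HS}, $\G$ is a Taylor extension. By Lemma~\ref{lem:ext}, its local graph $\La$ is $3$-homogeneous.

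The condition $a=2\mu$ says that the valency of $\La$ is $-2$ times the product of its other two eigenvalues, and it passes to the complement. In Table~\ref{tab}, it holds only for the pentagon, $\K_3\square\K_3$, the point graph of $Q_5^-(2)$ and the McLaughlin graph. The first two are self-complementary, and their Taylor extensions are the icosahedron and $J(6,3)$. The last two and their complements give four vertex-transitive Taylor graphs. By Lemma~\ref{lem:ext} and Proposition~\ref{prop:CM}, all four are $4$-point homogeneous, and exactly the two which come from the Schl\"afli graph and its complement are $5$-point homogeneous.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, {\em Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{Buc} J. M. J. Buczak, {\em Finite Group Theory}, D.Phil. thesis, University of Oxford, 1980.

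\bibitem{Cam77} P. J. Cameron, A note on triple transitive graphs, {\em J. London Math. Soc.} (2) 15 (1977), 197--198.

\bibitem{Cam80} P. J. Cameron, $6$-transitive graphs, {\em J. Combin. Theory Ser. B} 28 (1980), 168--179.

\bibitem{Cam81} P. J. Cameron, Finite permutation groups and finite simple groups, {\em Bull. London Math. Soc.} 13 (1981), 1--22.

\bibitem{CM} P. J. Cameron and H. D. Macpherson, Rank three permutation groups with rank three subconstituents, {\em J. Combin. Theory Ser. B} 39 (1985), 1--16.

\bibitem{DFPZ} A. Devillers, J. B. Fawcett, C. E. Praeger and J.-X. Zhou, On $k$-connected-homogeneous graphs, {\em J. Combin. Theory Ser. A} 173 (2020), 105234.

\bibitem{Hall} M. Hall, Jr., Note on the Mathieu group $M_{12}$, {\em Arch. Math.} 13 (1962), 334--340.

\bibitem{Jur} A. Juri\v{s}i\'c, AT4 family and $2$-homogeneous graphs, {\em Discrete Math.} 264 (2003), 127--148.

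\bibitem{JK00} A. Juri\v{s}i\'c and J. Koolen, A local approach to $1$-homogeneous graphs, {\em Des. Codes Cryptogr.} 21 (2000), 127--147.

\bibitem{JK03} A. Juri\v{s}i\'c and J. Koolen, $1$-homogeneous graphs with cocktail party $\mu$-graphs, {\em J. Algebraic Combin.} 18 (2003), 79--98.

\bibitem{KAGL} J. H. Koolen, M. Abdullah, B. Gebremichel and J.-H. Lee, Towards a classification of $1$-homogeneous distance-regular graphs with positive intersection number $a_1$, preprint, 2024.

\bibitem{LZ} C. H. Li and J.-X. Zhou, Finite $3$-connected homogeneous graphs, arXiv:1810.01535.

\bibitem{LiZou} W. Li and H. Zou, The complete classification of triply-transitive strongly regular graphs, arXiv:2510.23441.

\bibitem{Mer} G. H. J. Meredith, Triple transitive graphs, {\em J. London Math. Soc.} (2) 13 (1976), 249--257.

\bibitem{Nom94} K. Nomura, Homogeneous graphs and regular near polygons, {\em J. Combin. Theory Ser. B} 60 (1994), 63--71.

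\bibitem{Nom95} K. Nomura, Spin models on bipartite distance-regular graphs, {\em J. Combin. Theory Ser. B} 64 (1995), 300--313.

\bibitem{Nom96} K. Nomura, Spin models and almost bipartite $2$-homogeneous graphs, in: {\em Progress in Algebraic Combinatorics}, Adv. Stud. Pure Math. 24, Math. Soc. Japan, Tokyo, 1996, 285--308.

\bibitem{Tay} D. E. Taylor, Two-graphs and doubly transitive groups, {\em J. Combin. Theory Ser. A} 61 (1992), 113--122.

\end{thebibliography}

\end{document}
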